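\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corol}[theorem]{Corollary}

\newcommand{\sch}{s\chi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{{\sf Pr}}
\newcommand{\E}{{\sf E}}

\title{Strong chromatic number of the sparse random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is known that the strong chromatic number of a dense binomial random graph exceeds its maximum degree $\Delta$ by exactly one. Does the maximum degree still govern this parameter when the graph is sparse? Loh and Sudakov conjectured that the strong chromatic number of $G(n,p)$ is asymptotic to $\Delta$ for all $p\geq c/n$, and proved this for $p\geq n^{-1/2+o(1)}$. In this paper, we prove their conjecture. We also show that the exact value $\Delta+1$, previously known for $p\geq n^{-1/3+o(1)}$, persists as long as the average degree exceeds a fixed power of $\ln n$.
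\end{abstract}

\section{Introduction}

Loh and Sudakov~\cite{LS} proved that the strong chromatic number of a sufficiently dense random graph is determined by its maximum degree. Let us recall the definition. Suppose that the vertices of a graph are partitioned into \textit{parts} of size $k$. A \textit{strong colouring} is a proper $k$-colouring that uses every colour exactly once in every part. A graph $G$ is \textit{strongly $k$-colourable} if, after adding fewer than $k$ isolated vertices to make its order divisible by $k$, every such partition admits a strong colouring. The least such $k$ is the \textit{strong chromatic number} $\sch(G)$. Always $\sch(G)\geq\Delta(G)+1$, since otherwise a part could be chosen inside a neighbourhood. Below, $\Delta_n$ is the maximum degree of $G(n,p)$, and whp means with probability tending to $1$.

\begin{theorem}[P.-S. Loh, B. Sudakov~\cite{LS}]\label{th:LS}
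Fix $\delta>0$, and let $p\leq1-\delta$. If $p\geq n^{-1/3+\delta}$, then whp $\sch(G(n,p))=\Delta_n+1$. If $p\geq n^{-1/2+\delta}$, then whp $\sch(G(n,p))=(1+o(1))\Delta_n$.
\end{theorem}

Their result is slightly stronger: the factors $n^{\delta}$ can be replaced with powers of $\ln n$.

The strong chromatic number was introduced by Alon~\cite{Alon} and Fellows~\cite{Fellows}, and Alon proved that it is $O(\Delta)$ for every graph with maximum degree $\Delta$. Haxell~\cite{H04,H08} obtained the bounds $3\Delta-1$ and $(11/4+o(1))\Delta$. The complete bipartite graph $K_{\Delta,\Delta}$ requires $2\Delta$ colours, and this is conjectured to be the worst case (see~\cite{ABZ}). Lo and Sanhueza-Matamala~\cite{LSM} confirmed it asymptotically when $\Delta$ is linear in the number of vertices.

Parts of size $(1+o(1))\Delta$ are known to suffice for two weaker tasks. The first is to find a single colour class, that is, an \textit{independent transversal}. This was done in~\cite{LS} for random graphs with at least polylogarithmic average degree, and in~\cite{LS07} for all graphs in which every vertex has $o(\Delta)$ neighbours in each part. Under the latter assumption, Glock and Sudakov~\cite{GS} solved the second task: they covered almost all vertices by disjoint independent transversals. A strong colouring has to cover all vertices, and the parts may be built from neighbourhoods. As far as we know, for $p\leq n^{-1/2}$ nothing better than Haxell's general bound was available. Loh and Sudakov~\cite[Section~4]{LS} named this range as the main open problem. They conjectured a positive answer to the first of the following questions and also posed the second.

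\begin{center}
Is $\sch(G(n,p))$ asymptotic to $\Delta_n$ for all $p\geq c/n$?\\
For which $p$ does it equal $\Delta_n+1$?
\end{center}

We settle the first question completely, and the second one except when the average degree is at most polylogarithmic.

\begin{theorem}\label{th:main}
Fix $c,\delta>0$.
\begin{enumerate}
\item If $p\geq c/n$, then whp $\sch(G(n,p))=(1+o(1))\Delta_n$.
\item If $(\ln n)^{1001}/n\leq p\leq 1-\delta$, then whp $\sch(G(n,p))=\Delta_n+1$.
\end{enumerate}
\end{theorem}

Our reduction of the second statement to the largest degree resembles the \textit{conditional maximisation method}, which originates in~\cite{IRZZ} and was developed by Vakhrushev and Zhukovskii~\cite{VZ} for extension counts. To locate the maximum of a complicated statistic, one conditions on a few degree-type quantities. One then shows by concentration that all other contributions are smaller than the spacing between the top order statistics of these quantities. For the degrees, this spacing is of order $b_n$, where
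$$
a_n=pn+\sqrt{2p(1-p)n\ln n}\left(1-\frac{\ln\ln n}{4\ln n}-\frac{\ln(2\sqrt{\pi})}{2\ln n}\right),\qquad b_n=\sqrt{\frac{p(1-p)n}{2\ln n}}.
$$
Indeed, $(\Delta_n-a_n)/b_n$ converges to a standard Gumbel random variable when $p$ is constant~\cite{Bol}, and also when $p=o(1)$ and $pn/\ln^3n\to\infty$~\cite{Iv}.

In our problem the worst case is taken over partitions instead of tuples of roots. We show that the choice of the partition costs at most $O(\Delta_n^{0.1})=o(b_n)$ colours on top of the degrees, so only the vertex of the largest degree matters. This step is deterministic. Call a graph \textit{$(n,k)$-sparse} if
\begin{enumerate}
\item[(S1)] every two vertices have at most $k^{0.6}$ common neighbours;
\item[(S2)] every set of $s\leq nk^{-0.8}$ vertices spans at most $sk^{0.21}$ edges.
\end{enumerate}

\begin{theorem}\label{th:det}
For every $\eps>0$, the following holds for all sufficiently large $k$ and all $n$. Let the vertices of an $(n,k)$-sparse graph $G$ be partitioned into at most $2n/k$ parts of size $k$. Suppose that
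\begin{center}
{\rm (a)} $\Delta(G)\leq(1-\eps)k$, \quad or \quad {\rm (b)} $\Delta(G)\leq k-k^{0.1}$ and $\ln n\leq k^{0.001}$.
\end{center}
Then $G$ has a strong colouring.
\end{theorem}

To prove it, we first fix the colours of the few vertices that have many neighbours in a single part. Conditionally on these colours, no vertex has a large influence, and the rest of the graph can be coloured by a concentrated random process. The main difficulty is that the influential vertices may fill entire parts, while the neighbourhood of each of them almost covers another part. We glue such vertices into monochromatic chains and colour the chains from random lists.

Several ingredients are borrowed. The separate treatment of vertices with many neighbours in one part, and of the vertex of maximum degree, comes from~\cite{LS}. The random process is a R\"odl nibble with equalising coin flips~\cite{MR}, of the type used for conflict-free matchings in~\cite{DP,GJKKL}. Choosing colour exchanges by means of an independent transversal follows~\cite{H04,ABZ}.

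Theorem~\ref{th:main} transfers the limit law of the maximum degree to the strong chromatic number.

\begin{corol}
Let $(\ln n)^{1001}/n\leq p=o(1)$. Then $(\sch(G(n,p))-a_n)/b_n$ converges in distribution to a random variable with cdf $e^{-e^{-x}}$.
\end{corol}

Section~\ref{sc:pre} collects the probabilistic tools and the properties of $G(n,p)$ that we need. In Section~\ref{sc:ext} we colour graphs without influential vertices. Theorems~\ref{th:det} and~\ref{th:main} are proved in Section~\ref{sc:proof}, and Section~\ref{sc:further} lists what remains open. Two technical proofs are postponed to the Appendix.

\section{Preliminaries}\label{sc:pre}

In the proof of Theorem~\ref{th:det}, asymptotic notation refers to $k\to\infty$ with $\eps$ fixed. We set
$$\sigma=k^{0.995}.$$
An event is \textit{rare} if its probability is at most $\exp(-\frac12\ln^2k)$. By the Lov\'asz local lemma (see~\cite{MR}), a family of rare events in a product space can be avoided simultaneously if each of them shares variables with only $k^{O(1)}$ others.

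\begin{claim}[see L. Warnke~\cite{War}]\label{cl:bd}
Let $f$ be a function of independent Bernoulli variables $\xi_j$ with means $p_j$. If changing $\xi_j$ changes $f$ by at most $c_j\leq c$, then
$$
\Pr(|f-\E f|\geq t)\leq2\exp\left[-\frac{t^2}{2\sum_jp_jc_j^2+2ct/3}\right].
$$
\end{claim}

We use two special cases.
\begin{enumerate}
\item[(B1)] Let $f$ count how many of $O(k)$ given events occur. Suppose that each event is determined by variables with $\sum p_j=O(1)$, and each variable is involved in $O(\sigma)$ events. Then $\sum p_jc_j^2=O(k\sigma)$, so $|f-\E f|>k^{0.999}$ is rare.
\item[(B2)] If $f=\sum c_j\xi_j$ with $0\leq c_j\leq2k^{0.991}$ and $\E f\leq k^{0.94}$, then $\Pr(f>\sigma)\leq\exp(-k^{0.003})$.
\end{enumerate}

\begin{claim}[J. H. Kim, V. H. Vu~\cite{KV}]\label{cl:kv}
Let $Y$ be a multilinear polynomial of degree $2$ with non-negative coefficients in $N$ independent Bernoulli variables. Let $E'$ be the largest expectation of a partial derivative of $Y$ of order $1$ or $2$, and let $E=\max\{E',\E Y\}$. Then, for an absolute constant $C$ and every $\lambda>1$,
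$$\Pr\left(|Y-\E Y|>C\lambda^2\sqrt{EE'}\right)\leq CNe^{-\lambda}.$$
\end{claim}

\begin{theorem}[P. Haxell~\cite{H01}]\label{th:hax}
If the vertices of a graph with maximum degree at most $D\geq1$ are partitioned into sets of size at least $2D$, then some independent set meets all these sets.
\end{theorem}

The next lemma contains all that we need to know about the random graph. Its proof is routine and is given in Appendix~A.

\begin{lemma}\label{lm:gnp}
Let $c/n\leq p\leq n^{-0.3}$. Then whp $\Delta_n\geq\max\{np/2,\ln\ln n\}$ and $G(n,p)$ is $(n,k)$-sparse for every $k\geq\Delta_n/2$. If also $np\geq(\ln n)^{1001}$, then whp all vertices but one have degree at most $\Delta_n-3\Delta_n^{0.1}$.
\end{lemma}

\section{Extending a partial colouring}\label{sc:ext}

Let the vertices of a graph $F$ be partitioned into independent sets $W_i$, which we also call parts. Let $C_i\subset[k]$ be palettes with $|C_i|=|W_i|$. A \textit{cell} is a pair $(x,c)$ with $x\in W_i$ and $c\in C_i$. It lies in two \textit{lines}: the \textit{row} $x$ and the \textit{column} $(i,c)$. Cells $(x,c)$ and $(y,c)$ \textit{clash} if $xy$ is an edge. For a vertex $x$ and $c\in[k]$, let $K(x,c)$ be the multiset in which every column $(i,c)$ appears once for each neighbour of $x$ in $W_i$. Suppose that every cell is declared \textit{permitted} or \textit{forbidden}, and every column \textit{ordinary} or \textit{exceptional}.

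\begin{lemma}\label{lm:ext}
Fix $\eps\in(0,1/2)$ and let $k$ be large. Assume that
\begin{enumerate}
\item $|W_i|\geq k-\sigma$ for all $i$, $\Delta(F)\leq k$, every vertex has at most $\sigma$ neighbours in each part, and every two vertices have at most $\sigma$ common neighbours;
\item every row and every ordinary column contains at most $\sigma$ forbidden cells, and every exceptional column contains at least $\eps k$ permitted cells;
\item every part and every $K(x,c)$ has at most $\sigma$ exceptional columns.
\end{enumerate}
Then there is a set of permitted cells, no two of which clash, that has exactly one cell in every line.
\end{lemma}

In the first subsection we cover almost all lines in a bounded number of random rounds. In the second we cover the remaining lines by exchanges.

\subsection{Random rounds}

Set $\theta=\eps/10^4$, $\theta_t=\theta/t$, $\alpha_1=\beta_1=1$, and
$$
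\alpha_{t+1}=\alpha_te^{-\theta_t},\qquad\beta_{t+1}=\beta_te^{-\alpha_t\theta_t}.
$$
Let $R=R(\eps)$ be the least integer with $\alpha_{R+1}\leq\theta^2$. It exists since $\sum\theta_t$ diverges. Note that
\begin{equation}\label{eq:sums}
\sum_t\alpha_t\theta_t\leq2\sum_t(\alpha_t-\alpha_{t+1})\leq2,\qquad\sum_t\theta_t^2\leq1.7\,\theta^2.
\end{equation}

Initially all rows and all ordinary columns are \textit{open}, and all permitted cells are \textit{clean}. A cell is \textit{live} if it is clean and both its lines are open. A \textit{test family} is the set of rows of one part, the set of rows in the neighbourhood of one vertex, or a multiset $K(x,c)$. It has at most $k$ members, with multiplicities at most $\sigma$. We maintain the following properties at the start of round $t$.
\begin{enumerate}
\item[(I1)] Every open line contains $(1+o(1))\alpha_t\beta_tk$ live cells.
\item[(I2)] Every clean cell clashes with at most $(1+o(1))\alpha_t^2\beta_tk$ live cells.
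\item[(I3)] Every test family has at most $(\alpha_t+o(1))k$ open lines.
\end{enumerate}
They hold for $t=1$ by the assumptions of the lemma.

In round $t\in[R]$ every live cell is \textit{activated} independently with probability $\pi=\theta_t/(\alpha_t\beta_tk)$. A line that contains an activated cell is closed. For a clean cell $e$, let $q_e$ be the probability that no cell clashing with $e$ is activated. By (I2), $q_e\geq e^{-\alpha_t\theta_t}-o(1)$. We toss an independent coin for $e$ that succeeds with probability $\max\{0,1-e^{-\alpha_t\theta_t}/q_e\}$. The cell $e$ stops being clean if its coin succeeds or a cell clashing with it is activated. Thus
\begin{equation}\label{eq:surv}
\Pr(\text{a line stays open})=e^{-\theta_t}+o(1),\qquad\Pr(\text{a cell stays clean})=e^{-\alpha_t\theta_t}+o(1).
\end{equation}
An activated cell is \textit{accepted} if no other cell activated in this round clashes with it or shares a line with it. No two accepted cells, even from different rounds, clash or share a line.

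We track two more quantities. For a test family $\mathcal T$, let $Y_t(\mathcal T)$ count the triples $(\ell,e,f)$ in which $\ell\in\mathcal T$ (with multiplicity), $e\in\ell$, and $e\neq f$ are cells activated in round $t$ that clash or share a line.

For $x\in W_i$ and $c_0\in C_i$, let $A(x,c_0)$ be the set of cells $(y,c)$ with $y\in W_i\setminus\{x\}$ and $c\neq c_0$ such that
\begin{itemize}
\item $(y,c)$ is activated in round $1$ and shares no line with another cell activated in this round;
\item $(x,c)$ and $(y,c_0)$ are permitted.
\end{itemize}
Such a cell is \textit{useful} for $(x,c_0)$ as long as both $(x,c)$ and $(y,c_0)$ are clean.

\begin{claim}\label{cl:round}
Round $t$ has an outcome such that (I1)--(I3) hold for $t+1$ and
\begin{enumerate}
\item[(I4)] $Y_t(\mathcal T)\leq4\theta_t^2k$ for every test family $\mathcal T$;
\item[(I5)] for all $x,c_0$, the number of useful cells drops from $u$ to at least $e^{-2\alpha_t\theta_t}u-o(k)$, where for $t=1$ we start with $u=|A(x,c_0)|\geq(\eps\theta-5\theta^2)k$.
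\end{enumerate}
\end{claim}

\begin{proof}
Each quantity below depends only on cells in parts at bounded distance from a given part, and every part is joined to at most $k^2$ others. By the local lemma, it suffices to show that each single failure is rare.

(I1) Fix an open line. Count its live cells that stay clean and whose other line stays open. For one cell, these two events depend on disjoint sets of variables, because the parts are independent sets. By~\eqref{eq:surv}, the mean of the count is $(1+o(1))\alpha_{t+1}\beta_{t+1}k$. An activation affects at most one of the counted cells through their other lines, and clashes with at most $\sigma$ of them. So (B1) applies.

(I2) Fix a clean cell $e=(x,c)$. Count the live cells $(y,c)$ that clash with $e$ and stay live. We ignore the possible activation of $e$, which can only increase the count. Each of these cells stays live with probability $e^{-2\theta_t-\alpha_t\theta_t}+o(1)$, which gives the required mean. The activation of a cell $(z,c')\neq e$ affects at most one counted cell through its row and at most $\sigma$ through its column. It clashes with at most $\sigma$ of them, since $x$ and $z\neq x$ have at most $\sigma$ common neighbours. So (B1) applies.

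(I3) This follows from~\eqref{eq:surv} and (B1), since multiplicities are at most $\sigma$.

(I4) A live cell clashes or shares a line with at most $(3+o(1))\alpha_t\beta_tk$ live cells. Hence $\E Y_t(\mathcal T)\leq(3+o(1))\theta_t^2k$. A cell lies in at most one of the distinct lines of $\mathcal T$, so all partial derivatives of $Y_t(\mathcal T)$ have expectation $O(\sigma)$. Apply Claim~\ref{cl:kv} with $\lambda=\ln^2k$.

(I5) In round $1$ there are at least $(\eps-o(1))k^2$ live cells $(y,c)$ with $y\in W_i\setminus\{x\}$ and $c\neq c_0$ for which $(x,c)$ and $(y,c_0)$ are permitted. By the Chernoff bound, at least $(\eps-o(1))\theta k$ of them are activated, outside a rare event. By (I4) for the rows of $W_i$, at most $4\theta^2k$ of these share a line with another activated cell. This gives the bound on $|A(x,c_0)|$.

The set $A(x,c_0)$ is determined by the first-round activations in $W_i$, which do not affect the cleanness of cells of $W_i$. We condition on them. In any round, a useful cell stays useful with probability $e^{-2\alpha_t\theta_t}+o(1)$, since cells of different colours stay clean independently. The cells of $A(x,c_0)$ have distinct rows and distinct columns. Therefore an activation of colour $c_0$ affects at most $\sigma$ of them, and any other variable affects at most one. So (B1) applies.
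\end{proof}

\subsection{Exchanges}

Run all $R$ rounds according to Claim~\ref{cl:round}. Call a line \textit{missed} if it contains no accepted cell. A missed line is exceptional, or is still open, or was closed in some round $t$ by a cell that was not accepted. By (I3), (I4) and~\eqref{eq:sums}, every test family has at most
\begin{equation}\label{eq:missed}
\sigma+(\theta^2+o(1))k+6.8\,\theta^2k\leq8\theta^2k
\end{equation}
missed lines. In each part the numbers of missed rows and missed columns are equal. Match them arbitrarily into \textit{defects} $(x,c_0)$.

An \textit{option} for a defect $(x,c_0)$ is an accepted cell $(y,c)$ that is still useful for $(x,c_0)$. Using the option means replacing $(y,c)$ with the two \textit{new} cells $(x,c)$ and $(y,c_0)$. This covers both lines of the defect and keeps the lines of $(y,c)$ covered. The new cells are clean, so they are permitted and clash with no accepted cell. By (I5), \eqref{eq:sums} and (I4) for $t=1$, every defect has at least
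$$
\left(e^{-4}(\eps\theta-5\theta^2)-4\theta^2-o(1)\right)k\geq\eps\theta k/100=100\,\theta^2k
$$
options.

Two options of different defects \textit{conflict} if they replace the same cell or if their new cells clash. By~\eqref{eq:missed}, an option has at most $8\theta^2k$ conflicts of the first kind. Let $(z,a)$ be one of its two new cells, and suppose that another option creates a cell $(u,a)$ with $u$ adjacent to $z$. Then either the row $u$ or the column of $(u,a)$ is missed, and this column belongs to $K(z,a)$. Moreover, $u$ determines the other option, because every line contains at most one accepted cell and belongs to at most one defect. By~\eqref{eq:missed}, there are at most $16\theta^2k$ such $u$.

So every option conflicts with at most $40\theta^2k$ others. By Theorem~\ref{th:hax}, we can choose one option for each defect without conflicts. Using all the chosen options proves Lemma~\ref{lm:ext}.\qed

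\section{Proof of the main result}\label{sc:proof}

In the first three subsections we prove Theorem~\ref{th:det}. In the last one we deduce Theorem~\ref{th:main}.

\subsection{Influential vertices}

Let $V_i$ be the parts. Edges inside parts are irrelevant, and we delete them. We may assume that $\eps\leq1/4$, and in case (b) we set $\eps=1/4$. Put $\Lambda=k^{0.001}$.

A vertex is \textit{heavy} for $V_i$ if it has at least $k^{0.98}$ neighbours in $V_i$. It \textit{dominates} $V_i$ if it has more than $(1-\eps)k$ neighbours there. By (S1), any $m$ vertices that are heavy for $V_i$ cover at least $mk^{0.98}-m^2k^{0.6}$ vertices of $V_i$. Hence at most $2k^{0.02}$ vertices are heavy for a part. Also by (S1), a part has at most one dominator. A vertex is heavy for at most $k^{0.02}$ parts and dominates at most one.

The colour of a dominator must reappear on one of its few non-neighbours in the dominated part. The next lemma chooses these non-neighbours in advance. It is proved in Appendix~B. In case (a) there are no dominators, and we take no chains.

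\begin{lemma}\label{lm:chains}
There are disjoint vertex sets, called chains, each consisting of one \emph{head} and some \emph{partners}, such that
\begin{enumerate}
\item[(C1)] every chain is an independent set of at most $\Lambda$ vertices from distinct parts, and every part contains at most one partner;
\item[(C2)] every dominator lies in a chain that meets the dominated part, and all heads are dominators;
\item[(C3)] no two vertices of a chain are heavy for the same part;
\item[(C4)] every vertex is adjacent to at most $8k^{0.9}$ partners.
\end{enumerate}
\end{lemma}

Let $P_0$ consist of all partners and all vertices that are heavy for some part. Then $m_0:=|P_0|\leq6nk^{-0.98}$. Starting from $P=P_0$, apply the following rules for as long as they enlarge $P$.
\begin{enumerate}
\item[(R1)] If a part has at least $k^{0.9}$ vertices in $P$, add the whole part to $P$.
\item[(R2)] If a vertex has at least $k^{0.4}$ neighbours in $P$, add it to $P$.
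\end{enumerate}
After $j$ applications of (R2) we have $|P|\leq k^{0.1}(m_0+j)$, and $P$ spans at least $jk^{0.4}$ edges. For $j=m_0+1$ this contradicts (S2). So the final set satisfies $|P|\leq2k^{0.1}m_0\leq nk^{-0.8}$, and (S2) applies to all its subsets. Let $W=V(G)\setminus P$ and $W_i=V_i\setminus P$.

Split $P$ into \textit{units}: the chains and the remaining single vertices. A \textit{node} is a unit or a vertex of $W$. The \textit{home} of a chain is the part of its head, and the home of any other node is the part that contains it. Let $U_i$ be the set of units with home $V_i$.

Each unit will get one colour. Units that meet a common part will get different colours, and $W_i$ will get the colours not used on $V_i\cap P$. Call an edge $xy$ \textit{redundant} if $x$ lies in a unit that meets the part of $y$. Since units are independent sets, the ends of a redundant edge will automatically get different colours.

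Let us fix the order in which the parts are treated. Draw an arc $V_j\to V_i$ if $V_i$ contains a partner from a chain with home $V_j$. By (C1), this digraph has no loops and its in-degrees are at most $1$, so its cycles are disjoint. On each cycle choose one arc, and call the corresponding chain $X$ \textit{early}. The home of $X$ lies on the cycle, so it contains a partner from some chain $X'\neq X$. We join $X$ and $X'$ by an \textit{extra edge}. After deleting all arcs that come from early chains, the digraph is acyclic. Fix a topological order of the parts in it.

Two nodes, at least one of which is a unit, are \textit{adjacent} if they are joined by a non-redundant edge of $G$ or by an extra edge. By (S2), any $s$ units span at most $s\Lambda k^{0.21}+s$ adjacencies. So the units can be ordered in such a way that each has at most $k^{0.4}$ earlier neighbours. We put the vertices of $W$ after all units. By (R2), they also have at most $k^{0.4}$ earlier neighbours.

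For a unit $Z$, let $w(Z,i)$ be the number of its later neighbours with home $V_i$. Then
\begin{equation}\label{eq:w}
\sum_Zw(Z,i)\leq k^{1.4},\qquad\sum_iw(Z,i)\leq2\Lambda k,\qquad w(Z,i)\leq(1-\eps/2)k.
\end{equation}
Only the last bound needs an explanation. If $Z$ meets $V_i$, then all edges between $Z$ and $V_i$ are redundant. Otherwise, by (C2) and (C3), $Z$ has at most $(1-\eps)k+\Lambda k^{0.98}$ neighbours in $V_i$. In addition, at most $8\Lambda k^{0.9}$ units are adjacent to $Z$ through their partners, by (C4), and at most $\Lambda+1$ through extra edges.

Call $Z$ \textit{strong} for $V_i$ if $w(Z,i)\geq k^{0.99}$. By~\eqref{eq:w}, a part has at most $k^{0.41}$ strong units, and a unit is strong for at most $2k^{0.011}$ parts. Two distinct units are \textit{rivals} if they are strong for a common part. Every unit has at most $k^{0.43}$ rivals.

\subsection{Colouring the units}

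Let every unit \textit{hold} every colour independently with probability $\rho=k^{-1/2}$. A unit \textit{claims} $c$ if it holds $c$ and no earlier rival holds $c$. It is \textit{eligible} for $c$ if no earlier rival holds $c$ and no earlier neighbour claims $c$. The list $L(Z)$ consists of the colours that $Z$ holds and is eligible for.

By construction, adjacent units have disjoint lists, and so do rivals. Eligibility of a unit is determined by the earlier units. For every part, at most one of its strong units claims a given colour.

\begin{claim}\label{cl:lists}
There is an outcome with the following properties.
\begin{enumerate}
\item[(L1)] For all $i,c$, at most $\sigma$ nodes with home $V_i$ have an earlier rival that holds $c$, or an earlier neighbour that holds $c$ and is not strong for $V_i$.
\item[(L2)] For all $x\in W$ and $c$, at most $\sigma$ vertices adjacent to $x$ in $G$ lie in parts for which some strong unit holds $c$.
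\item[(L3)] For all $i$ and all non-empty $A\subset U_i$, we have $\left|\bigcup_{Z\in A}L(Z)\right|\geq\min\{|A|+2,k\}$.
\end{enumerate}
\end{claim}

\begin{proof}
Every part is the home of at most $k$ nodes, and every node has $k^{O(1)}$ neighbours and rivals. So each of these conditions shares variables with $k^{O(1)}$ others, and it suffices to show that each failure is rare.

The counts in (L1) and (L2) are bounded by sums $\sum_Zc_ZI(Z\text{ holds }c)$. For (L1), let $c_Z$ be the number of rivals of $Z$ in $U_i$, increased by $w(Z,i)$ if $Z$ is not strong for $V_i$. Then $c_Z\leq2k^{0.99}$ and $\sum c_Z\leq2k^{1.43}$. For (L2), let $c_Z$ be the number of vertices adjacent to $x$ in the parts for which $Z$ is strong. As $x$ is not heavy, $c_Z\leq2k^{0.991}$, and $\sum c_Z\leq k^{1.41}$. In both cases (B2) bounds the probability of failure by $\exp(-k^{0.003})$.

For (L3), fix $A\subset U_i$ of size $a\geq1$. Let $f$ be the probability that a given colour $c$ is in no list of $A$. Reveal the units of $A$ one by one until one of them holds $c$. This unit has at most $k^{0.44}$ earlier neighbours and rivals, and it is eligible if none of them holds $c$. Hence
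\begin{equation}\label{eq:f}
1-f\geq(1-e^{-\rho a})(1-k^{-0.06}).
\end{equation}

For $a>(1-\eps/4)k$ we need a better bound. If (L1) holds for $i,c$, then by~\eqref{eq:w} at most $(1-\eps/2)k+\sigma$ units of $U_i$ are not eligible for $c$. So $A$ contains at least $\eps k/5$ eligible units. Reveal all units in their order. The eligibility of each unit is known before it is revealed, and therefore
\begin{equation}\label{eq:f2}
f\leq\exp(-k^{0.003})+(1-\rho)^{\eps k/5}\leq2\exp(-k^{0.003}).
\end{equation}

If $A$ violates (L3), then some set $T$ of $t=\max\{k-a-1,1\}$ colours avoids all lists of $A$. Different colours behave independently, so for given $A$ and $T$ this has probability $f^t$. We take the union bound in three ranges.
\begin{itemize}
\item If $a\leq k^{0.9}$, there are at most $k^{2a+1}$ pairs $(A,T)$. By~\eqref{eq:f}, $f^t\leq\exp(-k\min\{\rho a,1\}/8)$.
\item If $k^{0.9}<a\leq(1-\eps/4)k$, there are at most $4^k$ pairs. By~\eqref{eq:f}, $f^t\leq(2k^{-0.06})^{\eps k/5}$.
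\item If $a>(1-\eps/4)k$, there are at most $k^{2t+1}$ pairs, and we use~\eqref{eq:f2}.
\end{itemize}
The total over all $a$ is at most $\exp(-k^{0.002})$.
\end{proof}

Fix such lists. First give every early chain an arbitrary colour from its list, which is non-empty by (L3). Then treat the parts in the topological order.

When we reach $V_i$, exactly $j\leq2$ of its vertices are already coloured: its partner, if it has one, and the head of an early chain with home $V_i$, if there is one. If both exist, their colours differ because of the extra edge. At most $k-j$ units of $U_i$ are uncoloured. By (L3), the lists of any $a$ of them contain at least $\min\{a+2,k\}-j\geq a$ colours not yet used on $V_i$. By Hall's theorem, these units can be given distinct unused colours from their lists.

In the end, the colouring of $P$ is proper and is injective on every part. Rivals have different colours.

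\subsection{Colouring the remaining vertices}

We apply Lemma~\ref{lm:ext}, with $\eps/3$ in place of $\eps$, to $F=G[W]$ and the non-empty sets $W_i$. The palette $C_i$ consists of the colours not used on $V_i\cap P$. A cell $(x,c)$ is forbidden if $x$ is adjacent to a unit of colour $c$. A column $(i,c)$ is exceptional if $c$ is the colour of a unit that is strong for $V_i$.

The first assumption follows from (R1), (S1) and the absence of heavy vertices in $W$.

For the second, a row has at most $k^{0.4}$ forbidden cells by (R2), and an ordinary column has at most $\sigma$ by (L1). The colour of an exceptional column $(i,c)$ belongs to exactly one unit that is strong for $V_i$. By~\eqref{eq:w} and (L1), this column has at least
$$k-k^{0.9}-(1-\eps/2)k-\sigma\geq\eps k/3$$
permitted cells.

The third assumption follows from (L2) and the fact that a part has at most $k^{0.41}$ strong units.

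The cells given by Lemma~\ref{lm:ext} extend our colouring of $P$ to a strong colouring of $G$. This proves Theorem~\ref{th:det}.\qed

\subsection{The vertex of maximum degree}

We now prove Theorem~\ref{th:main}. If $n^{-0.3}\leq p\leq1-\delta$, it follows from Theorem~\ref{th:LS}. If $p\to1$, the first statement follows from $\Delta_n<\sch(G(n,p))\leq n$. Passing to subsequences, we may thus assume that $p\leq n^{-0.3}$, that $G=G(n,p)$ satisfies the conclusions of Lemma~\ref{lm:gnp}, and that $\Delta_n\leq n/2$. Sparseness is preserved by taking subgraphs and by adding isolated vertices.

The first statement follows from Theorem~\ref{th:det}(a) with $k=\lceil\Delta_n/(1-\eps)\rceil$, since $\eps>0$ is arbitrary.

For the second statement, let $k=\Delta_n+1$ and $h=\lceil k^{0.1}\rceil$. Note that $\ln n\leq(k-h)^{0.001}$. Let $v$ be the vertex of maximum degree. All other degrees are at most $k-2h$. Fix a partition into parts of size $k$, and delete the edges inside the parts.

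It suffices to find an independent transversal containing $v$. Indeed, after its removal the parts have size $k-1$ and the maximum degree is at most $k-2h$, so Theorem~\ref{th:det}(b) applies. Among the parts not containing $v$, let $V_i$ have the most neighbours of $v$.

\textit{Case 1: $v$ has at least $h$ neighbours outside $V_i$.} Delete $h$ vertices from every part, keeping $v$ and deleting as many neighbours of $v$ as possible. Then $v$ loses either at least $2h$ neighbours or all of them. The parts now have size $k-h$ and all degrees are at most $k-2h$. By Theorem~\ref{th:det}(b) there is a strong colouring, and we take the colour class of $v$.

\textit{Case 2: $v$ has fewer than $h$ neighbours outside $V_i$.} Since $k>\Delta_n$, some $w\in V_i$ is not adjacent to $v$. Delete $h$ vertices from every part, keeping $w$ and deleting $v$ together with all its neighbours outside $V_i$. Again Theorem~\ref{th:det}(b) gives a strong colouring. The colour class of $w$ contains no neighbour of $v$. So we may replace its vertex in the part of $v$ with $v$.

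This completes the proof of Theorem~\ref{th:main}.\qed

\section{Further questions}\label{sc:further}

We have not determined the exact value of $\sch(G(n,p))$ for $np<(\ln n)^{1001}$, although we expect it to be $\Delta_n+1$ for all $p\geq c/n$. The exponent $1001$ was not optimised, but two steps of the argument do need the average degree to exceed a power of $\ln n$. First, the chains may contain $\ln n/\ln k$ vertices, and this number has to be small compared with $k$. Second, when $np=O(\ln n)$, there is no large gap between the top degrees, and the vertices of almost maximum degree need not fit into one transversal.

The second obstacle takes its extreme form in regular graphs, where all degrees are tied. Is the strong chromatic number of a random $d$-regular graph whp equal to $d+1$ for every large constant $d$?

\section*{Appendix}

\subsection*{A. Proof of Lemma~\ref{lm:gnp}}

The lower bound on $\Delta_n$ is standard. It therefore suffices to check sparseness for all $k\geq\max\{np/4,\frac12\ln\ln n\}$.

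If $np\leq n^{1/3}$, then whp no two vertices have $7$ common neighbours, as $n^2(np^2)^7\to0$. Otherwise, by the Chernoff bound, whp every two vertices have at most $2np^2+\ln^2n\leq3(np)^{4/7}$ common neighbours. Here we used $p\leq n^{-0.3}$. This gives (S1).

For (S2), put $D=k^{0.21}$ and $y=s/n\leq k^{-0.8}$. Then $esp/(2D)\leq6yk^{0.79}\leq6y^{1/80}$. The probability that some $s$-set spans more than $Ds$ edges is at most
$$
\binom ns\left(\frac{esp}{2D}\right)^{Ds}\leq\left[\frac ey\left(6y^{1/80}\right)^D\right]^s\leq k^{-2s}.
$$
The sum of these bounds over all $s\geq1$ and all admissible $k$ tends to $0$.

Now let $np\geq(\ln n)^{1001}$, and put $\gamma=4(np)^{0.1}=o(b_n)$. Fix $x>0$ and let $z=a_n-xb_n$. Let $\xi\sim\mathrm{Bin}(n-2,p)$. By the de Moivre--Laplace theorem,
$$
\Pr(\xi\geq z-1)=O\left(\frac1n\right),\qquad\max_{j\geq z-\gamma-1}\Pr(\xi=j)=O\left(\frac1{nb_n}\right),
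$$
with constants depending on $x$. If we ignore the edge $uv$, the degrees of $u$ and $v$ are independent copies of $\xi$. So the expected number of pairs $u\neq v$ with $\deg(u)\geq z$ and $|\deg(u)-\deg(v)|\leq\gamma$ is $O(\gamma/b_n)=o(1)$. By~\cite{Iv}, $\Pr(\Delta_n<z)\to e^{-e^{x}}$, which is arbitrarily small for large $x$. Hence whp the two largest degrees differ by more than $\gamma\geq3\Delta_n^{0.1}$.\qed

\subsection*{B. Proof of Lemma~\ref{lm:chains}}

We are in case (b). Put $g=k^{0.1}$. For a vertex $v$ that dominates $V_i$, let $S(v)$ be the set of its non-neighbours in $V_i$. These sets are pairwise disjoint. Since $\deg(v)\leq k-g$,
\begin{equation}\label{eq:S}
|S(v)|\geq g+|N(v)\setminus V_i|.
\end{equation}

Vertices that are not dominators have \textit{level} $0$. A dominator $v$ has level at most $j\geq1$ if all but at most $g/2$ vertices of $S(v)$ have level at most $j-1$. Let $u_j$ be the number of vertices that do not have level at most $j$. Since the sets $S(v)$ are disjoint, $u_j\leq2u_{j-1}/g$. As $u_0\leq2n$ and $\ln n\leq\Lambda$, every vertex has level at most $\Lambda-1$.

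Set $T(w)=\{w\}$ for every vertex $w$ of level $0$. We process the dominators in order of increasing level. For each dominator $v$ we choose a partner $w\in S(v)$ of smaller level and set $T(v)=\{v\}\cup T(w)$. Thus $|T(v)|\leq\Lambda$.

Let $v$ dominate $V_i$, and consider the moment when $v$ is processed. Call the vertices of $S(v)$ of smaller level \textit{candidates}. There are at least $|S(v)|-g/2$ of them. Only $v$ can choose a partner in $V_i$, so $T(w)\cap V_i=\{w\}$ for every candidate $w$. Moreover, every vertex is the partner of at most one dominator. So if two sets $T(w)$ and $T(w')$ intersect, then one of them contains the other. It follows that the sets $T(w)$ of different candidates are disjoint.

Discard a candidate $w$ if $T(w)$ contains
\begin{enumerate}
\item a neighbour of $v$, or
\item a vertex that is heavy for a part for which $v$ is heavy, or
\item the dominator of the part containing $v$.
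\end{enumerate}
A neighbour of $v$ in $T(w)$ lies outside $V_i$. By~\eqref{eq:S}, the first rule therefore discards at most $|S(v)|-g$ candidates. The other two rules discard at most $2k^{0.04}+1$. At least $g/3$ candidates remain, and we choose the partner of $v$ uniformly at random among them.

By induction, the first rule makes $T(v)$ an independent set, and the second gives (C3). The set $T(w)$ could meet the part containing $v$ only in a partner chosen by the dominator of that part, and the third rule excludes this. So the vertices of $T(v)$ lie in distinct parts. The chains are the inclusion-maximal sets $T(v)$, where $v$ is a dominator, and $v$ is the head. They are disjoint and satisfy (C1)--(C3).

It remains to ensure (C4). Fix a vertex $z$, and let $Q$ be the number of partners adjacent to $z$. Given the past, the partner of $v$ is adjacent to $z$ with probability at most $3|N(z)\cap S(v)|/g$. These bounds sum to at most $3k^{0.9}$. Therefore $\E e^{Q}\leq\exp(3(e-1)k^{0.9})$, and $\Pr(Q>8k^{0.9})\leq\exp(-2k^{0.9})$. There are at most $2n\leq2e^{\Lambda}$ vertices $z$, so (C4) holds with positive probability.\qed

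\end{document}
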